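# The Lambert problem in a resisting medium: existence, uniqueness and multiple revolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of joining two points in a given time under Newtonian attraction and drag. We prove existence for a class of nonlinear, unbounded and singular drags that includes quadratic atmospheric drag and is optimal among power laws. For constant linear drag, uniqueness holds for all data exactly up to transfer angle π. Among bounded linear drags, the classical uniqueness theorem characterizes the vacuum. We also prove existence and multiplicity of transfers with several revolutions, and determine how far such transfers can reach when the flight time is long. This answers the three questions raised by Ureña in 2023.

## 1. Introduction and results

Consider
$$\ddot x+D(t,x,\dot x)\,\dot x=-\frac{x}{|x|^3},\qquad x=re^{i\theta}\in\mathbb C\setminus\{0\},\tag{1}$$
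where $D\ge0$ is continuous. Write $v=|\dot x|$.

An **arc** with data $(A,B,\Theta,T)$ is a collision-free solution on $[0,T]$ with
$$x(0)=A,\qquad x(T)=B,\qquad \theta(T)-\theta(0)=\Theta .$$
Here $\Theta$ is a determination of $\arg(B/A)$. We take $\Theta\ge0$, since clockwise arcs are treated by reflection. Put $r_A=|A|$ and $r_B=|B|$. A **bounded linear drag** is a bounded coefficient $D=D(x)$ that is locally Lipschitz on $\mathbb C\setminus\{0\}$.

### Previous results

For $D=0$, and $0,A,B$ not collinear, the number of arcs is known from Simó [S] and Albouy–Ureña [AU, Theorem 2.2]. There is exactly one arc if $\Theta<2\pi$. If $\Theta>2\pi$, there is none below a critical flight time and there are exactly two above it.

With drag, the best result I know is Ureña's [U]. He assumes that $D=D(x)$ is $C^1$ and bounded, and that $\sqrt{|x|}\,\nabla D(x)\to0$ at the origin. He proves existence for $0\le\Theta<2\pi$ and uniqueness for $\Theta=0$. He then asks:

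1. Are these assumptions on $D$ necessary?
2. Are the nonrectilinear arcs unique?
3. What can be said about existence and multiplicity beyond one revolution?

### New results

We use two hypotheses, both uniform in $t\in[0,T]$.

* **(H1)** For each compact $K\subset\mathbb C\setminus\{0\}$, we have $D\le C_K(1+v)$ when $x\in K$.
* **(H2)** For small $r$, we have $D\le\omega(r)\,(r^{-3/2}+v/r)$, where $\omega(r)\to0$ as $r\to0$.

Both hold for the quadratic drag $D=\rho(x)v$ whenever the density $\rho$ is continuous and bounded near the origin. No derivative of $D$ is needed, and nothing is required at spatial infinity.

**Theorem 1 (existence).**

(a) Under (H1), an arc exists for all data with $0\le\Theta<\pi$.

(b) Under (H1) and (H2), an arc exists for all data with $0\le\Theta<2\pi$.

(c) Let $D=\delta v^ar^{-b}$ with $\delta>0$ and $a,b\ge0$. The conclusion of (a) holds if and only if $a\le1$. The conclusion of (b) holds if and only if $a\le1$ and $a+2b<3$.

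The quantity $a+2b-3$ also governs circularization of orbits, by a theorem of Kristiansen and Ortega [KO].

**Theorem 2 (the sharp angle for uniqueness).** Let $D\equiv\varepsilon>0$.

(a) For all data with $0\le\Theta\le\pi$ there is exactly one arc. The same holds for any $D=D(t)$.

(b) For every $\Theta\in(\pi,2\pi)$, every $A$ and all sufficiently large $T$, there are at least three arcs with $r_B=e^{-2\varepsilon T}$.

**Theorem 3 (drag destroys uniqueness).**

(a) Let $D\not\equiv0$ be any bounded linear drag. For every $\Theta<2\pi$ sufficiently close to $2\pi$, some data with angle $\Theta$ admit at least two arcs.

(b) The same holds for $D=\rho(x)v$, if $\rho$ is bounded, locally Lipschitz and $\liminf_{x\to0}\rho>0$.

(c) For every $\Theta\in(0,\pi]$ there is a smooth, compactly supported $D(x)\ge0$, with arbitrarily small supremum, for which some data with angle $\Theta$ admit a continuum of arcs.

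For the last theorem, let a body fall from rest at infinity along the ray through $B$ and bounce elastically at the origin. Let $R_k$ be the height it reaches after the $k$-th bounce. Section 5 makes this precise.

**Theorem 4 (multiple revolutions).** Let $k\ge1$ and $2k\pi<\Theta<2(k+1)\pi$. Fix $A$ and $B$.

(a) For every $D$, there is no arc when $T$ is small.

(b) Let $D(t,x,\dot x)\le\bar D$ be locally Lipschitz, and put $L=\max(r_A,r_B)$. If $200(k+2)\bar DL^{3/2}\le1$, there are at least two arcs for every $T\ge100(k+1)L^{3/2}$.

(c) Let $D$ be a bounded linear drag with $\liminf_{|x|\to\infty}D>0$. Then $0<R_k<\infty$. If $r_B<R_k$, there are at least two arcs for all large $T$. If $r_B>R_k$, there is none for all large $T$.

If $D\ge d>0$, we show that $R_k^{3/2}\le\sqrt2/(\pi kd)$. So for $r_A\le r_B$ the smallness condition in (b) is optimal up to the constant.

The multiplicities in these theorems are lower bounds. The examples in Theorems 2(b), 3(a) and 3(b) have an endpoint close to the centre. I do not decide uniqueness for $\Theta\le\pi$ in a uniform medium with quadratic drag.

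### Topological tools

We use the Leray–Schauder continuation theorem [LS, GD] in the following form. Let $X$ be a Banach space, let $\Omega\subset[0,1]\times X$ be open, and let $F:\Omega\to X$ be continuous and locally compact. Suppose that $\Sigma=\{(\lambda,x):F(\lambda,x)=x\}$ is compact. Then the fixed point index of $F(\lambda,\cdot)$ does not depend on $\lambda$. If it is nonzero, $\Sigma$ contains a continuum meeting both $\lambda=0$ and $\lambda=1$.

In particular, if a continuous function on a rectangle has opposite signs on two opposite sides, its zero set contains a continuum joining the other two sides. If a second function has opposite signs on those other sides, the two functions have a common zero (Poincaré–Miranda).

## 2. Geometry of damped orbits

Unless stated otherwise, we rotate coordinates so that $\theta(0)=0$. The angular momentum, energy and eccentricity vector are
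$$c=r^2\dot\theta,\qquad h=\frac{v^2}2-\frac1r,\qquad E=-ic\dot x-e^{i\theta}.$$
The vector $E$ was used to study linear drag in [MOR2]. Direct computation gives
$$\dot c=-Dc,\qquad \dot h=-Dv^2,\qquad \dot E=2iDc\,\dot x,\tag{2}$$
$$E=\Big(\frac{c^2}r-1-ic\dot r\Big)e^{i\theta},\qquad \frac{c^2}{r}=1+\langle E,e^{i\theta}\rangle,\qquad |E|^2=1+2hc^2,\tag{3}$$
$$\ddot r+D\dot r=\frac{c^2-r}{r^3}.\tag{4}$$
Thus an arc has $c>0$ if $\Theta>0$, and is rectilinear if $\Theta=0$.

When $c>0$, define $\psi\in(-\pi/2,\pi/2)$ by $\dot r=v\sin\psi$, and put $z=rv^2=2+2rh$. The velocity turns at the rate $\det(\dot x,\ddot x)/v^2=\dot\theta/z$. Hence
$$\dot\psi=\Big(1-\frac1z\Big)\dot\theta,\qquad \dot v=-Dv-\frac{\sin\psi}{r^2}.\tag{5}$$
So while $h\ge0$, the angle $\psi$ increases and the orbit sweeps less than $2\pi$. Once $h\le0$, it stays so, and
$$v\le\sqrt{2/r},\qquad \Big|\frac d{dt}r^{3/2}\Big|\le\frac3{\sqrt2}.\tag{6}$$

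The osculating conic at time $t$ has inverse radius $U_t(\phi)=(1+\langle E(t),e^{i\phi}\rangle)/c(t)^2$. By (2) and (3),
$$U_t(\theta(t))=\frac1{r(t)},\qquad \partial_tU_t(\phi)=\frac{2D}{c^2}\big(1-\cos(\phi-\theta)\big)\ge0.\tag{7}$$
So the osculating conics are nested. This is an instance of the Keplerian Tait–Kneser theorem of Bor, Jackman and Tabachnikov [BJT].

**Lemma 1.** Let $c>0$.

(a) If $r$ has an interior local maximum at $t_0$, then $h(t_0)<0$ and $r(t)\le r(t_0)$ for $t>t_0$. The last inequality is strict if $D>0$.

(b) If $\theta(t_2)=\theta(t_1)+2\pi$, then $r(t_2)\le r(t_1)$.

(c) $c(t)^2\le(1+|E(t)|)\,r(0)$ for $t\ge0$.

*Proof.* At $t_0$ we have $\dot r=0$ and, by (4), $c^2\le r$. Hence $h\le-1/(2r)$ and $\min_\phi U_{t_0}=1/r(t_0)$. Now (a) and (b) follow from (7). Part (c) follows from $U_0(0)\le U_t(0)$. ∎

**Lemma 2.** Suppose a solution sweeps an angle at most $\Theta$, and put $N=\Theta/\pi+2$. For every $L>0$,
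$$\int_{\{r\le L\}}v\,dt\le4NL,\qquad \int_{\{r\le L\}}\frac{v}{\sqrt r}\,dt\le8N\sqrt L .$$

*Proof.* Every linear coordinate $y$ of $x$ satisfies
$$\ddot y+D\dot y=-y/r^3.\tag{8}$$
Unless $y\equiv0$, it has at most $N$ nodal intervals. On each of them, every critical point of $|y|$ is a strict maximum, so $|y|$ takes each value at most twice.

Let $f\ge0$ be nonincreasing. Summing over the two Cartesian coordinates gives $\int_{\{r\le L\}}f(r)v\,dt\le4N\int_0^Lf$. Take $f=1$ and $f=r^{-1/2}$. ∎

**Lemma 3.** Assume $D\le\bar D$.

(a) A solution with $r\le L$ that sweeps an angle at most $2n\pi$, with $n\ge1$ an integer, lasts at most $6n(2L^{3/2}+\bar DL^3)$.

(b) Solutions with $c>0$ exist for all $t\ge0$. Given $A$ and $T$, there is $M$ such that, for these solutions starting at $A$, $v(0)\ge M$ implies $h(T)>0$.

(c) Given $A,T,\Theta,M$, all arcs from $A$ with this time and angle and with $v(0)\le M$ satisfy $|E(t)+1|\le Cc(0)$ on $[0,T]$.

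*Proof.* (a) Split the motion into at most $3n$ sectors of opening $2\pi/3$. In each, the coordinate $y$ along the bisector satisfies $0<y\le L$ and $\ddot y+D\dot y\le-\kappa$, where $\kappa=1/(2L^2)$. It has at most one increasing phase, followed by at most one decreasing phase.

In the first phase $\ddot y\le-\kappa$, so it lasts at most $\sqrt{2L/\kappa}$. In the second, $\ddot y+\bar D\dot y\le-\kappa$. Hence $\dot y\le\bar DL-\kappa t$, with $t$ measured from the start of the phase. So that phase lasts at most $\bar DL/\kappa+\sqrt{2L/\kappa}$. Adding gives the bound.

(b) We have $c\ge c(0)e^{-\bar Dt}$ and $c^2/(2r^2)-1/r\le h(0)$. These bound $r$ from below and $v$ from above on bounded time intervals, which gives global existence.

While $h\ge0$, we have $1/r\le v/\sqrt r$ and the swept angle is below $2\pi$. Lemma 2 then gives $\int dt/r\le T+32$. Since $\dot h\ge-2\bar D(h+1/r)$,
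$$h(t)\ge e^{-2\bar DT}h(0)-2\bar D(T+32).$$
The right side is positive when $v(0)$ is large.

(c) We have $v\le M$ wherever $r\ge r_A$, so $r\le r_A+MT$. By Lemma 2 the length of the arc is bounded. Now use $|E(0)+1|=c(0)v(0)$ and $|\dot E|\le2\bar Dc(0)v$. ∎

## 3. Existence

**Lemma 4.** Fix $T$, a compact interval $J\subset(0,\infty)$, and $\Theta_0<2\pi$. Assume (H1), and also (H2) if $\Theta_0\ge\pi$. Consider all arcs of duration $T$ with $r_A,r_B\in J$ and $0\le\Theta\le\Theta_0$, for the drags $\lambda D$ with $0\le\lambda\le1$. These arcs stay in a fixed compact annulus and have uniformly bounded speed.

*Proof.* **Upper bound for $r$.** At an interior maximum of $r$ we have $h<0$, by (4). Then (6) gives $(\max r)^{3/2}\le r_B^{3/2}+3T/\sqrt2$. So $r\le R$ uniformly, and by Lemma 2 the lengths of the arcs are bounded.

**Speed in an annulus.** Where $r_0\le r\le R$, hypothesis (H1) gives
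$$\Big|\frac d{dt}\log\big(h+1+1/r_0\big)\Big|\le Cv.\tag{9}$$
So this logarithm has bounded oscillation on any time interval spent in the annulus. At some time the speed is at most the length divided by $T$. It therefore suffices to bound $r$ from below.

**Lower bound when $\Theta_0<\pi$.** The coordinate along the bisector of the swept sector is positive. By (8) it has no interior minimum. Hence $r\ge\min(r_A,r_B)\cos(\Theta_0/2)$.

**Lower bound under (H2).** Suppose arcs $x_n$ have minimal radii $q_n\to0$, attained at times $t_n$ with speeds $v_n$. By (4), $\mu_n:=1/(q_nv_n^2)\le1$. We may assume $\mu_n\to\mu$. Set
$$y_n(s)=\frac{x_n(t_n+q_ns/v_n)}{x_n(t_n)}.$$
Then $y_n(0)=1$, $y_n'(0)=i$, and
$$y_n''+\tilde D_ny_n'=-\mu_n\frac{y_n}{|y_n|^3},\qquad 0\le\tilde D_n\le\omega(q_n|y_n|)\Big(|y_n|^{-3/2}+\frac{|y_n'|}{|y_n|}\Big).$$
So $y_n$ converges in $C^1_{\rm loc}$ to the undamped Kepler solution $y$ with mass $\mu$ and the same initial data. The domains exhaust $\mathbb R$, because $|y_n|\to\infty$ at their endpoints.

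If $\mu\ge1/2$, then $y$ is an ellipse or a parabola. It sweeps more than $\Theta_0$ on some compact interval, which is impossible.

So $\mu<1/2$, and $y$ escapes with positive limiting speed. Evaluating at a large fixed $s$, we find for all large $n$ a time at which
$$r=O(q_n),\qquad z>4,\qquad \sin\psi>1/2.$$
Choose $r_0<\min J$ with $\omega\le1/32$ on $(0,r_0]$. As long as $z\ge4$, $\sin\psi\ge1/2$ and $r\le r_0$, formula (5) gives $\dot\psi>0$ and
$$\frac d{dt}\log z=\frac vr\Big[\Big(1-\frac2z\Big)\sin\psi-\frac{2\lambda Dr}v\Big]\ge\frac vr\Big[\frac14-4\omega\Big]\ge\frac{\dot r}{8r}.$$
So the two inequalities persist until $r=r_0$. At that moment $z\ge C^{-1}q_n^{-1/8}$, and hence $h\to\infty$.

At earlier times $h$ is at least as large. At later times $r\ge r_0$ as long as $h>0$, because $\psi$ increases. By (9), $h\to\infty$ uniformly on all of $[0,T]$. This contradicts the bound on the length. ∎

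**Proof of Theorem 1(a), (b).** As in [U], we deform to a rectilinear problem. In $X=C^1([0,T],\mathbb C)$ consider the open set
$$\Omega_\Theta=\Big\{x:\ x\text{ never vanishes},\ \Big|\int_0^T\operatorname{Im}(\dot x/x)\,dt-\Theta\Big|<1\Big\}.$$
For $x\in\Omega_\Theta$, let $F(x)$ be the solution $y$ of
$$\ddot y=-D(t,x,\dot x)\dot x-x/|x|^3,\qquad y(0)=r_A,\quad y(T)=r_Be^{i\Theta}.$$
The map $F$ is continuous and locally compact, and its fixed points are exactly the arcs.

First replace $(D,\Theta)$ by $(\lambda D,\lambda\Theta)$ and decrease $\lambda$ from $1$ to $0$. The total fixed point set is compact, by Lemma 4 and Arzelà–Ascoli.

Next multiply the attraction by $\mu$ and decrease $\mu$ from $1$ to $0$. The fixed points are now rectilinear with $\ddot r=-\mu/r^2$. So $r\ge\min(r_A,r_B)$, and they again form a compact set.

At $\mu=0$ the map is constant, with value in $\Omega_0$. Hence the index of $F$ is $1$. ∎

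The continuation theorem also gives the following fact.

**(C)** As $r_B$ ranges over a compact interval, with $A,\Theta,T$ fixed, there is a continuum of arcs on which $r(T)$ takes every value in that interval.

**Lemma 5.** Let $\kappa\ge0$. Suppose $D\ge\kappa r^{-3/2}$ whenever $r\le r_1$ and $h\ge0$. If
$$\Theta>\pi+\frac{\pi}{1+2\kappa},$$
then for given $A,B$ there is no arc with small $T$.

*Proof.* We may assume $r_1<r_B$. For small $T$, (6) shows that $r>r_1$ wherever $h<0$.

From any point with $r\le r_1/4$, the body must later climb to $r_1$ with nonnegative energy. At such a point, therefore,
$$h\ge\int_r^{r_1}\kappa s^{-3/2}\sqrt{2/s}\,ds\ge\frac\kappa r,$$
that is, $z\ge2+2\kappa$.

Where $z<2+2\kappa$ we thus have $r>r_1/4$, so $\dot\theta\le\sqrt z\,r^{-3/2}$ is bounded. These times contribute $O(T)$ to $\Theta$.

The remaining times lie in the interval where $h\ge0$, on which $\psi$ increases. By (5) they contribute at most $\pi(2+2\kappa)/(1+2\kappa)$. This is a contradiction for small $T$. ∎

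The case $\kappa=0$ is Theorem 4(a).

**Proof of Theorem 1(c).** Write
$$D=\delta\,r^{(3-a-2b)/2}\,r^{-3/2}z^{a/2}.$$
If $a\le1$, then (H1) holds. If also $a+2b<3$, then (H2) holds. If $a+2b\ge3$, Lemma 5 applies with $\kappa=\delta$, so the conclusion of (b) fails.

Finally let $a>1$ and $A\ne B$. Take a closed disc of radius $\sigma$ about $B$ containing neither $A$ nor $0$. On the last stretch of length $\sigma$ of any arc, with arclength $\ell$,
$$dh/d\ell=-Dv\le-C^{-1}h^{(a+1)/2}\qquad\text{while }h>0.$$
Since $(a+1)/2>1$, the energy after length $\sigma/2$ is bounded above independently of the arc. The remaining length $\sigma/2$ therefore takes a time bounded away from zero. So there is no arc for small $T$. ∎

## 4. Constant drag

**Proof of Theorem 2(a).** Put $p(t)=\exp\int_0^tD$. We first show that every arc with $\Theta\le\pi$ is nondegenerate. Let $\xi$ solve the linearized problem
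$$\frac d{dt}(p\dot\xi)=-\frac{p\,\xi}{r^3}+\frac{3p\langle x,\xi\rangle x}{r^5},\qquad \xi(0)=\xi(T)=0.$$
The function $y=\langle x,e^{i\Theta/2}\rangle$ is positive on $(0,T)$ and solves $\frac d{dt}(p\dot y)=-py/r^3$. Any zeros it has at the endpoints are simple. Multiply the equation by $\xi$ and integrate by parts, using Jacobi's substitution $\xi=y\cdot(\xi/y)$. This gives
$$\int_0^Tp\,y^2\Big|\frac d{dt}\frac\xi y\Big|^2dt+3\int_0^T\frac{p\langle x,\xi\rangle^2}{r^5}\,dt=0.$$
So $\xi=y\,\xi_0$ for a constant vector $\xi_0$, and $\langle x,\xi_0\rangle\equiv0$. If $\Theta>0$, the latter identity forces $\xi_0=0$. If $\Theta=0$, then $y(0)>0$ forces it.

Thus $\dot x(0)\mapsto x(T)$ is a local diffeomorphism at every such arc. Together with Lemma 4, this shows that, for fixed $r_A,r_B,T$, the number of arcs is finite and constant for $\Theta\in[0,\pi]$.

For $\Theta=0$ this number is one. Indeed, at a positive interior maximum of the difference of two solutions we would have $\ddot r_1-\ddot r_2=r_2^{-2}-r_1^{-2}>0$. ∎

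The next lemma is also used in Section 7.

**Lemma 6 (long flights).** Let $D$ be a bounded linear drag with $\liminf_{|x|\to\infty}D>0$. Fix $A$ and $\Theta>0$. Consider arcs from $A$ with angle $\Theta$, and assume that $\Theta>2\pi$ or $r(T)\le1$. Let $H=\max r$ be first attained at time $t_*$ and angle $\alpha$. Then, uniformly over these arcs as $T\to\infty$:

(a) $H\to\infty$, and eventually $0<t_*<T$, $\alpha<2\pi$ and $h(t_*)<0$;

(b) after $t_*$ the arc reaches the radius $H/2$, and from then on $c=o(1)$;

(c) $E(t)=-e^{i\alpha}+o(1)$ on $[t_*,T]$.

*Proof.* Lemma 3(a) gives $H\to\infty$. If $\Theta\ge2\pi$, Lemma 1(b) gives $\alpha<2\pi$, and $r\le r_A$ at $\theta=2\pi$. So in all cases $t_*$ is interior and the arc later reaches $H/2$. Lemma 1 gives $h(t_*)<0$ and $c(t_*)^2\le2r_A$. By (3), $E(t_*)=-e^{i\alpha}+O(1/H)$.

Until $r$ first falls to $H/2$, we have $v\le2/\sqrt H$ and $D\ge d$ for a fixed $d>0$. So this phase lasts at least $H^{3/2}/4$, and during it $c\le\sqrt{2r_A}\,e^{-d(t-t_*)}$. This proves (b).

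By (2), $E$ changes by $O(H^{-1/2})$ during this phase. By Lemma 2, it changes by $O(He^{-dH^{3/2}/4})$ afterwards. This proves (c). ∎

**Proof of Theorem 2(b).** Put $r_B=e^{-2\varepsilon T}$, $\alpha_1=\pi/2$ and $\alpha_2=(\pi+\Theta)/2$. Consider all arcs from $A$ with angle $\Theta$, large duration $T$ and $r(T)\le1$. By Lemma 1(a), the maximum of $r$ is attained only once. So $\alpha$ depends continuously on the arc.

Since $c(T)=c(0)e^{-\varepsilon T}$, formula (3) and Lemma 6 give
$$\frac{r(T)}{r_B}\,\big(1-\cos(\Theta-\alpha)+o(1)\big)=c(0)^2.\tag{10}$$
We prove four claims for large $T$.

**(i) If $\alpha=\alpha_1$, then $r(T)>r_B$.** Let $y=\operatorname{Im}x$. On $[0,t_*]$ the function $e^{\varepsilon t}\dot y$ decreases from $c(0)/r_A$. Hence $H=y(t_*)\le c(0)/(\varepsilon r_A)$. So $c(0)\to\infty$, and (10) gives the claim.

**(ii) If $\alpha=\alpha_2$, then $r(T)<r_B$.** By (10) it suffices to show that $c(0)\to0$. Suppose instead that $c(0)$ stays bounded away from zero along a sequence $T\to\infty$. Put $V=v(0)$.

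By Lemma 1(a), $r$ has no interior local maximum before $t_*$. On its ascent from $r_A$ to $H$, the initial speed is at most $V$, and $\dot v\le-\varepsilon\dot r$ by (5). So $V\ge\varepsilon(H-r_A)\to\infty$. Lemma 3(b) then gives $h(1)>0$, and hence $t_*>1$.

Equation (1) can be written as
$$\frac d{dt}(e^{\varepsilon t}\dot x)=-\frac{e^{2\varepsilon t}e^{i\theta}\,\dot\theta}{c(0)}.$$
Therefore
$$\dot x(1)=e^{-\varepsilon}\dot x(0)+O(1),\qquad x(1)=\frac{1-e^{-\varepsilon}}{\varepsilon}\,\dot x(0)+O(1).$$
It follows that $r(1)\ge V/C$ and $\dot r(1)>0$. Since $\operatorname{Im}\dot x(0)>0$ and $\theta(1)\le\Theta<2\pi$, it also follows that $\theta(1)\le\pi+o(1)$. Finally, $r\ge r(1)$ on $[1,t_*]$, so
$$\alpha-\theta(1)\le\frac{r_AV}{\varepsilon\,r(1)^2}\to0.$$
This contradicts $\alpha_2>\pi$.

**(iii) If $r(T)=1$, then $\alpha>\alpha_2$.** Here (3) and Lemma 6 give $1-\cos(\Theta-\alpha)\to0$. So $\alpha\to\Theta$.

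**(iv) For fixed large $T$, if $r(T)=r_0$ is small enough, then $\alpha<\alpha_1$.** Since $h(T)<0$, Lemma 3(b) bounds $v(0)$ independently of $r_0$. By (3), $c(0)^2\le2e^{2\varepsilon T}r_0$. Lemma 3(c) then gives $E(t_*)\to-1$ as $r_0\to0$. As $E(t_*)$ is a negative multiple of $e^{i\alpha}$, we get $\alpha\to0$.

Fix such an $r_0<r_B$, and take the continuum given by (C) for the interval $[r_0,1]$. Its subsets
$$S_1=\{\alpha<\alpha_1,\ r(T)<r_B\},\qquad S_3=\{\alpha>\alpha_2,\ r(T)>r_B\},$$
$$S_2=\{\alpha<\alpha_1\}\cup\{\alpha<\alpha_2,\ r(T)>r_B\}$$
are relatively open. By (iii) and (iv) they are nonempty and proper. So each has a boundary point.

By (i) and (ii), these boundary points all satisfy $r(T)=r_B$. For $S_1$, $S_2$, $S_3$ they have $\alpha<\alpha_1$, $\alpha_1<\alpha<\alpha_2$ and $\alpha>\alpha_2$ respectively. They are therefore three distinct arcs. ∎

## 5. Nearly rectilinear motion

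In this section $D$ is a bounded linear drag. Collisions under drag were studied in [MOR1, U] with more regularity at the origin. We give the argument we need.

On a monotone piece of a rectilinear solution,
$$\frac{dh}{dr}=\mp D\sqrt{2h+2/r},\qquad \frac{dt}{dr}=\pm\frac1{\sqrt{2h+2/r}},\tag{11}$$
with the upper signs on ascents. Since $|dh/dr|\le C(1+|h|+r^{-1/2})$, the energy has a finite limit at $r=0$. For bounded $h$ and small $r$, both right sides are integrable in $r$ and uniformly Lipschitz in $h$.

So a rectilinear solution continues uniquely through a collision, in either direction of time, on the same ray and with $h$ continuous. We call the result a **bouncing solution**. By (11) and Gronwall's inequality, the time of a collision, the energy there, and the integral of $D$ up to it are locally Lipschitz functions of the initial data.

**Lemma 7.** Let $x$ be a bouncing solution on $[0,S]$ with finitely many collisions and $x(0)\ne0$. Let $x_n$ be solutions with $c>0$ whose initial data converge to those of $x$. Then $x_n\to x$ and $h_n\to h$ uniformly on $[0,S]$. Locally uniformly away from the collisions,
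$$\dot x_n\to\dot x,\qquad \theta_n(t)-\theta_n(0)\to2\pi j(t),$$
where $j(t)$ is the number of collisions before $t$.

*Proof.* Rotate so that $x$ is real and nonnegative. In the Levi-Civita variables $x=w^2$, $dt=|w|^2ds$, we have
$$w''=\tfrac12hw-D|w|^2w',\qquad h'=-4D|w'|^2,\qquad 2|w'|^2=1+h|w|^2.$$
The bouncing solution corresponds to a real $w$ that changes sign at each collision. It occupies a bounded $s$-interval, by (11). Extend it slightly beyond $S$, and put $Z=(w,w',h,t)$.

The vector field is bounded on bounded sets. So the functions $Z_n$, stopped if they reach distance $1$ from $Z$, are equi-Lipschitz. Any subsequential limit has $|w'|^2=1/2$ at the zeros of $w$, so these zeros are isolated. By dominated convergence the limit solves the system in integral form.

The imaginary part of the limiting $w$ solves a linear equation with bounded coefficients and zero data, so it vanishes. The limit is therefore a bouncing solution, and it equals $Z$ by uniqueness. Hence $Z_n\to Z$ uniformly. Since $t(s)$ is strictly increasing, the convergence of $x_n$, $h_n$ and $\dot x_n$ follows.

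Near each collision $\operatorname{Re}w_n$ vanishes exactly once, and $\arg w_n$ is increasing. So $\arg w_n$ gains $\pi+o(1)$ there, and $\theta_n$ gains $2\pi+o(1)$. ∎

**The fall from infinity.** On a descent along a fixed ray, the speed satisfies
$$\frac d{dr}\frac{v^2}2=Dv-\frac1{r^2}.$$
The speeds of bodies released at rest at height $H$ increase with $H$ and are at most $\sqrt{2/r}$. As $H\to\infty$ they converge to a solution with $v(\infty)=0$. This solution is unique, because $|v_1^2-v_2^2|$ is nondecreasing in $r$ for any two solutions.

If $\liminf_{|x|\to\infty}D>0$, its energy is negative. By Lemma 3(a) it then bounces indefinitely, reaching finite positive heights $R_1\ge R_2\ge\cdots$.

Suppose $D\ge d>0$, and put $1/R_0=0$. The energy lost on the ascent to $R_j$ gives
$$\frac1{R_j}-\frac1{R_{j-1}}\ge d\int_0^{R_j}\sqrt{\frac2r-\frac2{R_j}}\,dr=\pi d\sqrt{R_j/2}.$$
Hence $R_j^{-3/2}-R_{j-1}^{-3/2}\ge\pi d/\sqrt2$. This proves the bound stated after Theorem 4.

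## 6. Drag destroys uniqueness

Constant linear drag causes no precession at first order [HC]. The proof of Theorem 3(a) rests on a finer fact: a nearly rectilinear orbit that meets any bounded linear drag precesses *backwards*. This is inequality (13) below.

**Proof of Theorem 3(a).** Rotate so that $D(r_*)>0$ at some real $r_*>0$. Write $x_1=\operatorname{Re}x$, so that $\operatorname{Im}E=-c\dot x_1-\sin\theta$. By (2), every solution with $\theta(0)=0$ satisfies
$$\sin\theta(t)=c(0)\dot x_1(0)-c(t)\dot x_1(t)-2\int_0^tDc\,\dot x_1\,dt'.\tag{12}$$

**Step 1: radial excursions.** For $H>r_*$, let $r_H$ be the bouncing solution on the positive axis that is at rest at height $H$ at time $0$. Let $t_-<0<t_+$ be the adjacent collision times, which are finite by Lemma 3(a). Put
$$\tau(H)=t_+-t_-,\qquad \lambda(t)=\exp\Big(-\int_{t_-}^tD(r_H)\,dt'\Big),\qquad \Lambda(H)=\lambda(t_+).$$
The functions $\tau$ and $\Lambda$ are locally Lipschitz. By (6), $\tau\to\infty$ as $H\to\infty$.

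Let $\lambda_\uparrow(r)$ and $\lambda_\downarrow(r)$ be the values of $\lambda$ at height $r$ on the way up and on the way down. Then
$$P(H):=2\int_{t_-}^{t_+}D\lambda\,\dot r_H\,dt=2\int_0^HD(r)\big(\lambda_\uparrow(r)-\lambda_\downarrow(r)\big)\,dr>0.\tag{13}$$
Indeed, $\lambda$ is nonincreasing in time, and $\lambda_\uparrow(r)>\lambda_\downarrow(r)$ wherever $r<H$ and $D(r)>0$.

**Step 2: choice of data.** Fix a compact interval $I\subset(r_*,\infty)$ at whose ends $\tau$ differs by some $\delta>0$. By continuity, $P\ge P_0>0$ on $I$.

Divide $I$ into $n$ equal parts. One of them, $I_n=[H_1,H_2]$, satisfies $|\tau(H_2)-\tau(H_1)|\ge\delta/n$. Set
$$r_A=\frac1n,\qquad r_B=\frac{\Lambda(H_1)^2}n,\qquad T=\frac{\tau(H_1)+\tau(H_2)}2 .$$

Let $H\in I_n$ and $\sigma=\pm1$. Let $t_A$ be the time near $t_-$ at which $r_H=r_A$ and $\dot r_H$ has sign $\sigma$. Let $t_B$ be the time near $t_+$ at which $r_H=r_B$ and $\dot r_H$ has sign $\sigma$. For either sign, $[t_A,t_B]$ contains exactly one collision.

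The energies are uniformly bounded. So (11) gives, uniformly in $H$,
$$t_B-t_A=\tau(H)+O(n^{-3/2}),\qquad \frac{\lambda(t_B)}{\lambda(t_A)}=\Lambda(H_1)+O(n^{-1}),$$
$$\dot r_H(t_A)=\sigma\sqrt{2n}+O(n^{-1/2}),\qquad \dot r_H(t_B)=\frac{\sigma\sqrt{2n}}{\Lambda(H_1)}+O(n^{-1/2}).$$
Consequently
$$K_\sigma(H):=\dot r_H(t_A)-\frac{\lambda(t_B)}{\lambda(t_A)}\dot r_H(t_B)-\frac2{\lambda(t_A)}\int_{t_A}^{t_B}D\lambda\,\dot r_H\,dt=-P(H)+O(n^{-1/2}).$$
Fix $n$ so large that, for both signs, $K_\sigma<0$ on $I_n$ and $t_B-t_A-T$ has opposite signs at $H_1$ and $H_2$.

**Step 3: adding angular momentum.** Fix $\sigma$. For $H\in I_n$ and small $\gamma\ge0$, start at $A=r_A$ with radial velocity $\dot r_H(t_A)$ and angular momentum $\gamma$.

By Lemma 7 there is a unique time $t(H,\gamma)$ near $t_B-t_A$ at which $r=r_B$. This time and the angle $\vartheta(H,\gamma)$ swept up to it are continuous in $(H,\gamma)$, if we set $\vartheta(H,0)=2\pi$.

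Divide (12) by $\gamma$ and let $\gamma\to0$. Lemma 7 gives convergence away from the collision. Lemma 2 shows that the part of the integral near the collision is uniformly small. Hence
$$\sin\vartheta(H,\gamma)=\gamma\,\big(K_\sigma(H)+o(1)\big),$$
uniformly on $I_n$.

So there are $\gamma_0,\eta>0$ with the following two properties. First, $\vartheta(H,\gamma_0)\le2\pi-\eta$ on $I_n$. Second, $t(H,\gamma)-T$ has opposite signs on the sides $H=H_1$ and $H=H_2$ of the rectangle $I_n\times[0,\gamma_0]$.

For each $\Theta\in(2\pi-\eta,2\pi)$, Poincaré–Miranda gives a point of the rectangle with $t=T$ and $\vartheta=\Theta$. At this point $\gamma>0$, so it is an arc. The arcs obtained for $\sigma=1$ and $\sigma=-1$ have the same data. They are distinct because their initial radial velocities have opposite signs. ∎

**Proof of Theorem 3(b).** Choose constants with $0<\rho_0\le\rho\le\rho_1$ near the origin. Rescaling lengths by $\eta$ and times by $\eta^{3/2}$ replaces the density by $\eta\rho(\eta x)$.

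In the rescaled problem, start at $x=1$ with speed $V\in[1,5/4]$ and direction $\psi$. Without drag, the orbit is an ellipse of period $2\pi(2-V^2)^{-3/2}$. On this ellipse define
$$G(V,\psi)=c^{-2}\oint(1-\cos\theta)\,d\ell .$$
As $\psi\to\pm\pi/2$ we have $E\to-1$. Using $d\ell\ge|dr|$, formula (3) and Fatou's lemma, we obtain, uniformly in $V$,
$$\liminf G\ge\int_0^{2\pi}\frac{|\sin\theta|}{1-\cos\theta}\,d\theta=\infty .$$
Let $G_0=\max_VG(V,0)$. Choose $\psi_1<\pi/2$ such that $\rho_0G(V,\pm\psi_1)>4\rho_1G_0$ for all $V$.

For the damped orbit, let $\mathcal T$ and $\mathcal U$ be the time and the inverse radius at $\theta=2\pi$. As $\eta\to0$, this orbit converges to the ellipse, uniformly for $|\psi|\le\psi_1$. So for small $\eta$, formula (7) gives
$$\eta\rho_0G\le\mathcal U-1\le3\eta\rho_1G .$$

Put $T=4\pi$ and $1/r_B=1+4\eta\rho_1G_0$. Then $\mathcal T-T$ is negative at $V=1$ and positive at $V=5/4$. Also $\mathcal U-1/r_B$ is negative at $\psi=0$ and positive at $\psi=\pm\psi_1$.

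These strict inequalities persist when $2\pi$ is replaced by a nearby $\Theta$. Poincaré–Miranda gives one arc with $\psi>0$ and one with $\psi<0$. ∎

**Proof of Theorem 3(c).** Write $u=1/r$ as a function of $\theta$. By (2) and (4), equation (1) becomes
$$u''+u=m,\qquad m=c^{-2},\qquad D=\frac{m'u^2}{2m^{3/2}}.\tag{14}$$
The flight time is $\mathcal T[u]=\int_0^\Theta\sqrt{u''+u}\;u^{-2}\,d\theta$.

Choose a smooth nondecreasing $m$ that is $C^1$-close to $1$ and constant near both endpoints. Arrange that at some point $m'>0$ and $m''$ is very negative. Let $u$ solve $u''+u=m$ with $u(0)=1$ and $u'(0)=0$. Then $u$ is $C^2$-close to $1$.

The function $\phi_0=\cos(\theta-\Theta/2)-\cos(\Theta/2)$ vanishes at the endpoints and is positive between them. It satisfies $\phi_0''+\phi_0=-\cos(\Theta/2)\le0$. Hence $d\mathcal T(\phi_0)<0$.

For $\phi$ compactly supported in $(0,\Theta)$,
$$d\mathcal T(\phi)=\int_0^\Theta\big(g''+g-2\sqrt m\,u^{-3}\big)\phi\,d\theta,\qquad g=\frac1{2\sqrt m\,u^2}.$$
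The bracket equals $-m''/(4m^{3/2}u^2)+O(1)$. So there is a smooth $\phi_1\ge0$, supported in $\{m'>0\}$, with $d\mathcal T(\phi_1)>0$.

The implicit function theorem gives a family $u_s=u+s\phi_0+\beta(s)\phi_1$ with constant flight time, where $\beta(0)=0$ and $\beta'(0)>0$. For small $s$, the function $m_s=u_s''+u_s$ is positive. Its derivative is nonnegative and is supported in a fixed compact subinterval of $(0,\Theta)$.

Since $\partial_su_s>0$ on $(0,\Theta)$, the map $(s,\theta)\mapsto e^{i\theta}/u_s(\theta)$ is a diffeomorphism onto an open set. On this set define $D$ by (14), multiplied by a cutoff in $s$ equal to $1$ near $0$. Put $D=0$ elsewhere. This $D$ is smooth, compactly supported, nonnegative and as small as desired. All the curves $u_s$ with $s$ near $0$ are arcs with the same data. ∎

## 7. Multiple revolutions

Fix $A$, $T$ and $\Theta\in(2k\pi,2(k+1)\pi)$. Let $\mathcal A_T$ be the set of arcs from $A$ with this angle and duration, and with any final radius.

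We say that an arc **ends at an apocentre** if $E(T)$ is a negative multiple of $e^{i\Theta}$. By (3), such an arc has
$$\dot r(T)=0,\qquad h(T)\le-\frac1{2r(T)}.\tag{15}$$

**Lemma 8.** Let $D$ be bounded and locally Lipschitz. Suppose that:

(i) every solution from $A$ with $c>0$ and $r\le2r_A$ on $[0,T]$ has $\theta(T)>\Theta$;

(ii) $E$ never vanishes along an arc in $\mathcal A_T$;

(iii) every arc in $\mathcal A_T$ that ends at an apocentre has $r(T)>r_B$.

Then at least two arcs in $\mathcal A_T$ have $r(T)=r_B$.

*Proof.* Shoot from $A$ with speed $V\in[r_A^{-1/2},M]$ and direction $\psi\in[-\psi_1,\psi_1]$. Here $M$ comes from Lemma 3(b), and $\psi_1$ is close to $\pi/2$.

At $V=r_A^{-1/2}$ we have $h\le-1/(2r_A)$, so $r\le2r_A$, and (i) gives $\theta(T)>\Theta$. At $V=M$ the energy stays positive, so $\theta(T)<2\pi$. Hence there is a continuum $\mathcal C\subset\mathcal A_T$ joining the sides $\psi=\pm\psi_1$.

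On $\mathcal C$ we have
$$E(0)=z\cos\psi\,e^{-i\psi}-1,\qquad z=r_AV^2>1.$$
So $E(0)\notin(-\infty,0]$, and its principal argument is continuous on $\mathcal C$. By (ii), this argument extends to a continuous argument of $E(t)$ on $\mathcal C\times[0,T]$. Let $\varpi$ be its value at $t=T$.

At $\psi=\pm\psi_1$ the angular momentum is small. By Lemma 3(c), $E(t)$ stays close to $-1$ there, so $\varpi$ is close to $\mp\pi$. Also $r(T)<r_B$ there, by (3) and $\cos\Theta<1$.

Put $\varpi_*=\Theta-(2k+1)\pi\in(-\pi,\pi)$. An arc with $\varpi=\varpi_*$ ends at an apocentre, so it has $r(T)>r_B$. The sets
$$\{\varpi<\varpi_*,\ r(T)<r_B\},\qquad \{\varpi>\varpi_*,\ r(T)<r_B\}$$
are nonempty, proper, open subsets of $\mathcal C$. Their boundaries give two arcs with $r(T)=r_B$, one with $\varpi<\varpi_*$ and one with $\varpi>\varpi_*$. ∎

**Proof of Theorem 4(b).** By Lemma 3(a), a solution with $r\le4L$ and angle at most $\Theta$ lasts at most
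$$6(k+1)L^{3/2}\big(16+64\bar DL^{3/2}\big)<100(k+1)L^{3/2}.$$
This gives (i). It also shows that every arc in $\mathcal A_T$ reaches a radius above $4L$, where $h>-1/(4L)$.

On the final interval where $h\le-1/(4L)$, if there is one, we have $r\le4L$ and $v\le\sqrt{2/r}$. By Lemma 2 with $N\le2k+4$, the energy lost there is at most
$$32\sqrt2\,(k+2)\bar D\sqrt L<\frac1{4L}.$$
Hence $h>-1/(2L)$ throughout the arc. Together with (15), this gives (iii).

If $E(t)=0$, then (3) and Lemma 1(c) give $h=-1/(2c^2)\le-1/(2r_A)$, which is impossible. So (ii) holds, and Lemma 8 applies. ∎

**Proof of Theorem 4(c).** For large $T$, condition (i) holds by Lemma 3(a).

Suppose $E(t)=0$. Then (7) and Lemma 1(c) give $r\le c(t)^2\le r_A$ from time $t$ on. So $t>t_*$, which contradicts Lemma 6(c). Hence (ii) holds for large $T$.

It remains to prove two statements about sequences $x_n\in\mathcal A_{T_n}$ with $T_n\to\infty$:

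* $\limsup r_n(T_n)\le R_k$;
* if the $x_n$ end at apocentres, then $r_n(T_n)\to R_k$.

The first gives nonexistence for $r_B>R_k$. The second gives (iii) for $r_B<R_k$.

We may pass to subsequences. In the notation of Lemma 6, assume $\alpha_n\to\alpha\in[0,2\pi]$. If $e^{i\alpha}\ne e^{i\Theta}$, then (3) and Lemma 6 give $r_n(T_n)\to0$. By Lemma 6(c), this case cannot occur for arcs ending at apocentres. So we may assume $\alpha=\Theta-2k\pi$.

Let $s_n$ be the first time after $t_{*,n}$ at which $r_n=r_A$. It exists by Lemma 1(b). On $[t_{*,n},s_n]$ we have $c^2/r\to0$ uniformly: either $r\ge H_n/2$ and $c^2\le2r_A$, or $r\ge r_A$ and $c=o(1)$. By (3) and Lemma 6(c), $\cos(\theta_n-\alpha_n)\to1$ uniformly on this interval. By continuity, $\theta_n\to\alpha$ uniformly there.

By (6), $s_n-t_{*,n}\to\infty$. So a subsequence of $x_n(s_n+\cdot)$ converges in $C^1_{\rm loc}((-\infty,0])$ to a rectilinear solution on the ray through $B$, with $r\ge r_A$ and $h\le0$.

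This solution has $\dot r<0$ everywhere, since otherwise it would be concave in the past and would come from a collision. By Lemma 3(a) it is unbounded in the past. It is therefore the fall from infinity.

Extend the $x_n$ beyond $T_n$, and apply Lemma 7 through the first $k+1$ collisions of this fall. Each $\theta_n$ is increasing, and $\theta_n(T_n)-\theta_n(s_n)\to2k\pi$. Hence $T_n-s_n$ is bounded, and its limit points lie in the closed interval between the $k$-th and $(k+1)$-th collisions. This gives $\limsup r_n(T_n)\le R_k$.

Finally, suppose the arcs end at apocentres. The energies $h_n(T_n)$ are bounded, by Lemma 7, so (15) keeps $r_n(T_n)$ away from zero. Any limit point of $T_n-s_n$ is then a noncollision time at which $\dot r=0$. The only such time in that interval is the top of the rebound. Thus $r_n(T_n)\to R_k$. ∎
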